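# An exact cut-off law for harmonics from impurity systems in quantum wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the time-dependent Dirac equation for a laser-driven quantum wire with any number of point defects, exactly for massless fermions and with a controlled error for massive ones. We prove that the strong-field harmonic spectrum is a sum of plateaus and obtain its cut-off in closed form. For a double defect the cut-off becomes infinite precisely when the time of flight between the defects is an odd number of half periods. For longer chains with generic parameters we find all arrangements that have a finite cut-off.

## I. Introduction

A source of high harmonics is characterized above all by its plateau and by the cut-off at which the plateau ends. For atoms the cut-off lies near $I_p+3.17U_p$, a law found numerically and explained by classical trajectories and the strong-field approximation [1]. For solids [2] the answer depends on the system. Yu, Saalmann and Rost showed, with simulations and a trajectory model, that backscattering extends the cut-off of a finite chain [3]. Ross *et al.* recently derived cut-off laws and multiple plateaus for a lattice Fermi liquid within a relaxation-time approximation [4].

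Defects in quantum wires were proposed as harmonic sources by Castro-Alvaredo, Fring and Figueira de Morisson Faria [5]. They observed numerically that the separation $y$ of two defects shifts the cut-off, but found no formula for this dependence. Their scattering amplitudes are evaluated at a frozen value of the field, and $y$ is restricted to flight times below $1/\omega$.

Tools for going beyond frozen amplitudes exist in mesoscopic transport. Bessel side bands and current harmonics are treated in [6], and weak oscillating impurities in a Dirac wire in [7]. Closest to our method are the sums over round trips used for a Fabry–Pérot cavity with a driven contact [8,9]. We know of no cut-off law derived from such sums, nor of a proof that one survives a mass term.

In this paper we obtain such a law. Let $v$ be the Dirac velocity, and let two defects lie at distances $x_1$ and $x_2=x_1+y$ from the entrance of the illuminated wire. For a field of frequency $\omega$ and large amplitude $E_0$, the cut-off is

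$$
\hbar\Omega_c=\frac{eE_0v}{\omega}\;\kappa\!\left(\frac{\omega y}{v}\right)\frac{\left|2-e^{i\omega x_1/v}-e^{i\omega x_2/v}\right|}{|\cos(\omega y/2v)|},\qquad \kappa(s)=\sup_{h\in\mathbb N}|\sin hs|. \tag{1}
$$

It is independent of the mass, the incident energy and the defect strengths. Here $\kappa(s)=\cos(\pi/2q)$ if $s/\pi$ is a reduced fraction with odd denominator $q$, and $\kappa(s)=1$ otherwise. We also treat any number of defects, and find that a third defect in general removes the cut-off altogether.

Section II solves the equation of motion, and Section III derives the strong-field spectrum. Section IV evaluates the cut-off, with the full statement in Section IV E.

## II. Driven wires with defects

We use units $\hbar=v=\omega=1$, so that the laser enters through

$$z=eE_0v/\hbar\omega^2 .$$

For orientation, $v=10^6$ m/s and a field of 10 kV/cm at 1 THz give $z\approx 38$ and $2\pi v/\omega=1\,\mu$m.

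The wire occupies $0\le x\le L$ and the field is uniform along it. The right- and left-moving components of the spinor obey

$$
i(\partial_t\pm\partial_x)\psi_\pm=\pm z\sin t\;\psi_\pm+m\psi_\mp ,\qquad m\ge0. \tag{2}
$$

At $0\le x_1<\dots<x_\ell<L$ we place energy operator defects $g_j\bar\psi\psi\,\delta(x-x_j)$. Taking $\psi(x_j)$ to be the mean of its one-sided limits gives

$$
\begin{pmatrix}\psi_+(x_j^+)\\ \psi_-(x_j^-)\end{pmatrix}
=\begin{pmatrix}\cos\alpha_j&-i\sin\alpha_j\\-i\sin\alpha_j&\cos\alpha_j\end{pmatrix}
\begin{pmatrix}\psi_+(x_j^-)\\ \psi_-(x_j^+)\end{pmatrix},\qquad \tan\frac{\alpha_j}{2}=\frac{g_j}{2}. \tag{3}
$$

We assume $0<\alpha_j<\pi/2$. This covers every $g_j>0$ except the opaque value $g_j=2$, since reversing the sign of $\psi$ behind a defect replaces $\alpha_j$ by $\pi-\alpha_j$.

The wire is attached to ideal, massless and field-free leads. A beam of energy $\epsilon$ enters from the left:

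$$
\psi_+(0,t)=e^{-i\epsilon t},\qquad \psi_-(L,t)=0. \tag{4}
$$

Apart from the leads, the model differs from that of [5] in one respect. There the defect contains an extra term proportional to $\bar\psi\gamma^\mu A_\mu\psi$, which supplies the field dependence of the frozen amplitudes. That term is not gauge invariant, and we omit it.

Between the defects, the density $\rho=|\psi_+|^2+|\psi_-|^2$ and the current $I=|\psi_+|^2-|\psi_-|^2$ satisfy

$$
\partial_t\rho+\partial_xI=0,\qquad \partial_tI+\partial_x\rho=4m\,\mathrm{Im}(\psi_+^*\psi_-). \tag{5}
$$

The current is continuous across the defects. Integrated forms of (5) extend from regular to square-integrable solutions by approximation.

Below, $C,c,\gamma,\beta$ denote positive constants that may change from line to line. They may depend on $m,L,x_j,\alpha_j$, but never on $z$, $\epsilon$ or $t$. The norm $\|\cdot\|_\infty$ is the essential supremum over $x$ and $t$.

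### A. Escape from the wire

We first show that no field, however strong, can trap charge. The argument exchanges the roles of space and time, a device from the control theory of strings [10].

Take a solution without incoming waves. Its charge $N(t)=\int_0^L\rho\,dx$ obeys $\dot N=-\rho(0,t)-\rho(L,t)$. Define

$$F(x)=\int_{t_0+x}^{t_0+3L-x}\rho(x,t)\,dt .$$

Between defects, (5) gives $F'\le 2mF$, because the boundary terms $-(\rho\pm I)$ are non-positive. The transfer matrix of (3) is $(1+\sigma_2\sin\alpha_j)/\cos\alpha_j$, where $\sigma_i$ are the Pauli matrices. Hence

$$F(x)\le KF(0),\qquad K=e^{2mL}\prod_j\frac{1+|\sin\alpha_j|}{1-|\sin\alpha_j|}.$$

Since $N$ is non-increasing,

$$
N(t_0+3L)\le\frac1L\int_{t_0+L}^{t_0+2L}N\,dt\le\frac1L\int_0^LF\,dx\le KF(0)\le K\,[N(t_0)-N(t_0+3L)].
$$

The charge therefore shrinks by at least the factor $K/(K+1)$ in each time $3L$, so that

$$
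\|\psi(t)\|_{L^2}\le Ce^{-\gamma(t-t_0)}\|\psi(t_0)\|_{L^2}. \tag{6}
$$

The constants are locally uniform for $|\alpha_j|<\pi/2$.

It follows that (2)–(4) have at most one solution that is bounded for all times. We construct it below, and every other solution relaxes to it exponentially. By uniqueness, its transmission probability

$$P(t)=|\psi_+(L,t)|^2=\sum_nP_ne^{-int}$$

is $2\pi$-periodic.

### B. Transmission amplitudes

We mark quantities at $m=0$ by a superscript $0$. A *path* $p$ starts at $x=0$, moves at unit speed, and is transmitted or reflected at each defect it meets. Let $\tau_p$ be its duration and $A_p$ the product of the corresponding entries of (3). For $w\in\mathbb C$ put

$$E_w(t)=\exp\left[iz\,\mathrm{Im}(we^{-it})\right].$$

Substitution shows that $e^{-i\epsilon(t-\tau)}E_w(t)$ solves the massless equation for $\psi_\pm$ if $dw/d\tau=iw\pm1$ along the path. A flight of length $s$ therefore acts on $w$ by

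$$
R_\pm(s):\quad w\mapsto \pm i+e^{is}(w\mp i). \tag{7}
$$

Each path thus carries a *label* $w_p$, which starts at $0$. The label rotates about $i$ while the electron moves to the right, and about $-i$ while it moves to the left. Since $|w|$ changes at most at unit rate, $|w_p|\le\tau_p$.

Summing over the paths that arrive at $x$ in direction $\pm$ gives

$$
\psi^0_\pm(x,t)=\sum_{\tau_p\le T}A_p\,e^{-i\epsilon(t-\tau_p)}E_{w_p}(t)+O(e^{-\gamma T}). \tag{8}
$$

The sum has at most $Ce^{CT}$ terms. The error estimate needs proof, since $\sum|A_p|$ may diverge for $\ell\ge3$.

Inject a signal $b(t)$ at a contact or a defect. The response in a given component at $x$ has the form $\sum_\tau K_\tau(x,t)\,b(t-\tau)$, where $K_\tau$ collects all paths of duration $\tau$. Let $b$ be a very short normalized pulse. After a time $\tau$ the state consists of finitely many separated pulses, and the norm of the one at $x$ tends to $|K_\tau|$ as the width shrinks. So (6) gives $|K_\tau|\le Ce^{-\gamma\tau}$.

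A duration is fixed by the number of crossings of each interval, so only polynomially many durations lie below $T$. With a smaller $\gamma$ we obtain

$$
\sum_{\tau\ge T}\sup_t|K_\tau(x,t)|\le Ce^{-\gamma T}, \tag{9}
$$

which proves (8).

### C. Massive versus massless fermions

Add a source $f$ to the right-hand side of (2), and let $G_mf$ be the retarded solution without incoming waves. It exists by (6) and Duhamel's formula. Define

$$[f]=\sup\left|\int e^{\mp iz\cos t}f_\pm\,dt\right|,$$

where the supremum runs over both signs and all segments of rays $x\mp t=\text{const}$ that cross no defect.

For $m=0$, integration along rays turns $f$ into signals injected at the defects, plus a contribution from the last incomplete segment. Each is bounded by $[f]$, so (9) gives

$$
\|G_0f\|_\infty\le C[f]. \tag{10}
$$

Now let $\chi=G_mf$. By (6), $\sup_t\|\chi(t)\|_{L^2}\le C\|f\|_\infty$. The charge flux through a right-moving ray is $\rho-I=2|\chi_-|^2$. Charge balance on one side of a segment therefore bounds $\int|\chi_-|^2dt$ along it by $C\|f\|_\infty^2$. The same holds for $\chi_+$ on left-moving segments.

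The Cauchy–Schwarz inequality then gives $[\sigma_1\chi]\le C\|f\|_\infty$. Since $\chi=G_0(f+m\sigma_1\chi)$, we conclude that

$$
\|G_mf\|_\infty\le C\|f\|_\infty . \tag{11}
$$

The bounded solution of the massive problem is

$$\psi=\psi^0+\psi^1+mG_m\sigma_1\psi^1,\qquad \psi^1=mG_0\sigma_1\psi^0 .$$

By (10) and (11), $\|\psi-\psi^0\|_\infty\le C[\sigma_1\psi^0]$.

It remains to estimate $[\sigma_1\psi^0]$. Within one interval, a path moving in direction $\pm$ has

$$
\tau_p=\text{const}\pm x,\qquad w_p=\pm i+\zeta_pe^{\pm ix}, \tag{12}
$$

with constant $\zeta_p$. Integrating its wave along a ray of the opposite direction produces $A_p\int e^{i\varphi}dt$, where

$$Q:=\varphi'=-2\epsilon\mp2z\sin t+a\cos2t+a'\sin2t$$

and $a,a'$ are real. Whatever their values, the sum $\|Q\|$ of the moduli of the coefficients is at least $\Lambda:=z+|\epsilon|$. We assume $\Lambda\ge1$.

Trigonometric polynomials of degree two solve a fixed fifth-order equation with constant coefficients. Hence $\max_{0\le k\le4}|Q^{(k)}(t)|\ge c\|Q\|$ for every $t$, while $|Q^{(k)}|\le2^k\|Q\|$. A segment thus splits into boundedly many pieces, on each of which $Q$ is monotone and one of $|Q|,\dots,|Q^{(4)}|$ stays above $c\|Q\|/2$.

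Van der Corput's lemma [11] states that $|\int e^{i\varphi}dt|\le C_k\lambda^{-1/k}$ if $|\varphi^{(k)}|\ge\lambda$ and either $k\ge2$ or $\varphi'$ is monotone. Each path therefore contributes at most $C|A_p|\Lambda^{-1/5}$.

Keep the paths that enter the interval with duration at most $T$, and bound the rest by (9). This gives

$$[\sigma_1\psi^0]\le C\left(e^{CT}\Lambda^{-1/5}+e^{-\gamma T}\right).$$

Taking $T$ to be a small multiple of $\log\Lambda$, we arrive at

$$
\|\psi-\psi^0\|_\infty\le C\,(z+|\epsilon|)^{-\beta}. \tag{13}
$$

For $\ell\le2$ the series $\sum|A_p|$ converges, and one may take $\beta=1/5$. No smallness of $m$ has been assumed.

## III. Harmonic generation

### A. A bound for all field strengths

Replace $\sin t$ in (2) by $\sin(t+\theta)$, with complex $|\theta|\le\log(1+c/z)$. This changes the potential by at most $z(e^{|\theta|}-1)\le c$. For small $c$, (11) makes the Neumann series converge to a bounded solution $\psi^\theta$ that is analytic in $\theta$.

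The $n$th Fourier coefficient of $\psi_+^\theta\,(\psi_+^{\theta^*})^*$ at $x=L$ equals $e^{-in\theta}P_n$ for real $\theta$, and hence for complex $\theta$. Choosing $\theta=i\log(1+c/z)$ yields

$$
|P_n|\le C\,(1+c/z)^{-n},\qquad n\ge1. \tag{14}
$$

For every mass and energy, the range of harmonics therefore grows at most linearly in $E_0$.

### B. The strong-field spectrum

In view of (14) we measure the harmonic order in units of $z$. For a periodic signal $f=\sum f_ne^{-int}$ that depends on $z$, define for $\nu>0$

$$
W_f(\nu)=\lim_{z\to\infty}\sum_{n>\nu z}|f_n|^2,\qquad \nu_c[f]=\sup\{\nu:W_f(\nu)>0\}. \tag{15}
$$

All other parameters are held fixed, and we set $\nu_c=0$ if $W_f$ vanishes identically. The *cut-off order* is $\nu_cz$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the average over one period. Call $f$ *admissible* if $\limsup_{z\to\infty}\|f-g\|$ can be made arbitrarily small by finite sums $g=\sum g_wE_w$ whose coefficients and labels do not depend on $z$.

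We have $\langle E_{w'},E_w\rangle=J_0(z|w-w'|)$, so the $E_w$ become orthonormal as $z\to\infty$. For admissible $f$ the numbers

$$c_w[f]=\lim_{z\to\infty}\langle E_w,f\rangle$$

therefore exist, and the coefficients $g_w$ of the approximations converge to them in $\ell^2$.

For a finite sum and real $s$,

$$
\sum_n|g_n|^2e^{-ins/z}=\sum_{w,w'}g_{w'}^*g_w\,J_0\!\left(z|we^{-is/z}-w'|\right)\longrightarrow\sum_w|g_w|^2J_0(s|w|).
$$

The function $J_0(s|w|)$ is the characteristic function of $|w|\cos\phi$ with $\phi$ uniformly distributed. This law has no atom at any $\nu>0$. Lévy's continuity theorem thus gives, for finite sums,

$$
W_f(\nu)=\frac1\pi\sum_{|w|>\nu}|c_w[f]|^2\arccos\frac{\nu}{|w|}. \tag{16}
$$

The formula extends to all admissible $f$, because $(\sum_{n>\nu z}|f_n|^2)^{1/2}$ is a seminorm bounded by $\|f\|$.

Each non-zero $c_w$ with $w\ne0$ produces a plateau that ends at the order $z|w|$, and

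$$
\nu_c[f]=\sup\{|w|:c_w[f]\ne0\}. \tag{17}
$$

Moreover $W_f$ is strictly decreasing on $(0,\nu_c)$. Every band $\nu_1z<n\le\nu_2z$ below the cut-off thus carries a non-vanishing total intensity.

By (8) and (13), $P$ is admissible for every mass, with

$$
c_w[P]=\sum_{\substack{\tau_p,\tau_{p'}\le T\\ w_p-w_{p'}=w}}A_pA_{p'}\,e^{i\epsilon(\tau_p-\tau_{p'})}+O(e^{-\gamma T}). \tag{18}
$$

The paths here end at $L$. They have an even number of reflections, so $A_p$ is real.

Let $\mathcal W$ be the set of their labels. Then (17) and (18) give

$$
\nu_c[P]\le D:=\operatorname{diam}\mathcal W . \tag{19}
$$

Since $|w_p|\le\tau_p$, truncating (8) at $T=\nu/2$ also shows that $W_P(\nu)\le Ce^{-\gamma\nu}$, even when $D$ is infinite.

## IV. The cut-off law

We now compute $D$, and then show that interference does not lower the cut-off below it.

### A. Bounded and unbounded arrangements

Put $u_j=e^{ix_j}$ and introduce the isometries

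$$
H_j(\zeta)=R_-(x_j)R_+(x_j)\zeta=(\zeta-i)u_j^2+2iu_j-i . \tag{20}
$$

A path reflected at $x_k$ and then at $x_j<x_k$ has the final label $R_+(L)H_j^{-1}H_k(0)$. Each further pair of reflections inserts another factor of the form $H_j^{-1}H_k$. Every word in the maps $H_1^{-1}H_k$ occurs, since the electron can return to the first defect after each excursion.

Suppose $D<\infty$. The closure of the orbit of $0$ under these words is then compact, and each $H_1^{-1}H_k$ maps it into itself. An isometry of a compact set into itself is onto. Each map therefore fixes the centre $\zeta_*$ of the smallest disc containing the set. Thus

$$
H_1(\zeta_*)=H_2(\zeta_*)=\dots=H_\ell(\zeta_*). \tag{21}
$$

Conversely, if (21) holds, all the maps $H_j^{-1}H_k$ fix $\zeta_*$. The orbit of $0$ then lies on a circle, and $D<\infty$.

By (20), condition (21) says that the non-constant polynomial $(\zeta_*-i)u^2+2iu$ takes the same value at all $u_j$. So the $u_j$ can take at most two distinct values.

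If they take one value, all $H_j$ coincide and $D=0$. If they take two values $u$ and $u'=ue^{iy}$, condition (21) reads $(\zeta_*-i)(u+u')=-2i$. It is solvable exactly when $u'\ne-u$, and then

$$
\zeta_*=i-\frac{2i}{u+u'} .
$$

In that case the orbit consists of rotations of $0$ about $\zeta_*$ by multiples of $2y$, including all multiples of one sign. Its diameter is $2|\zeta_*|\kappa(y)$. Altogether,

$$
D=\begin{cases}
0,&\text{if all }u_j\text{ are equal},\\[1mm]
\kappa(y)\,\dfrac{|2-u-u'|}{|\cos(y/2)|},&\text{if the }u_j\text{ take exactly two values }u,\ u'=ue^{iy}\ne-u,\\[3mm]
\infty,&\text{otherwise}.
\end{cases} \tag{22}
$$

### B. The double defect

Let $\ell=2$ and $y=x_2-x_1$, and abbreviate

$$r=\sin\alpha_1\sin\alpha_2,\qquad B=\cos^2\alpha_1\cos^2\alpha_2,\qquad \eta=2\epsilon y+\pi .$$

The path with $k$ round trips has $A_k=\sqrt B(-r)^k$ and $\tau_k=L+2ky$. By (20), $w_{k+1}-w_k=\Delta\,e^{i\phi+i(2k+1)y}$, where $\phi$ is a constant phase and

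$$\Delta=|H_2(0)-H_1(0)|=2|\sin(y/2)|\,|2-u_1-u_2| .$$

Hence

$$
w_{k+h}-w_k=b_h\,e^{i\phi+i(2k+h)y},\qquad b_h=\Delta\frac{\sin hy}{\sin y}, \tag{23}
$$

with the ratio understood as a limit when $\sin y=0$.

Insert the expansion $E_{be^{i\phi}}=\sum_nJ_n(zb)e^{in(\phi-t)}$ into $|\psi^0_+(L,t)|^2$ and sum over $k$. For every $n\ge1$ and every $z$ this gives

$$
P_n^0=\frac{Be^{in\phi}}{1-r^2e^{2iny}}\sum_{h\ne0}r^{|h|}e^{ih\eta+in|h|y}J_n(zb_h). \tag{24}
$$

By (13), the amplitudes for $m>0$ differ from these by $O((z+|\epsilon|)^{-1/5})$ in $\ell^2$. Since $b_{-h}=-b_h$, all odd harmonics in (24) vanish when $\eta\in\pi\mathbb Z$.

To prove $\nu_c[P]=D$ when $D>0$, we distinguish three cases.

*Irrational $y/\pi$.* The $w_k$ are distinct points of a circle, and no two are antipodal. Two different chords of a circle can be equal as vectors only if their endpoints are antipodal in pairs. So each non-zero difference occurs once in (18), with a coefficient of modulus $Br^{2k+h}$. Equation (16) becomes

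$$
W_P(\nu)=\frac{2B^2}{\pi(1-r^4)}\sum_{h\ge1,\ |b_h|>\nu}r^{2h}\arccos\frac{\nu}{|b_h|}. \tag{25}
$$

The cut-off is $\sup_h|b_h|=D$.

*Rational $y/\pi$ with denominator $q\ge2$.* The labels are the $q$ vertices of a regular polygon. Up to a common factor, vertex $k$ carries the total amplitude $(re^{i\eta})^k/[1-(re^{i\eta})^q]\neq0$. A longest chord occurs only once as a vector, since two equal chords would span a parallelogram with a longer diagonal. Its coefficient is therefore non-zero, and $\nu_c[P]=D$.

*Odd integer $y/\pi$.* Here $\Delta=4$, and the labels are equally spaced on a line. Summing (18) over $k$ gives

$$
W_P(\nu)=\frac{2B^2}{\pi(1-r^2)^2}\sum_{h>\nu/4}r^{2h}\arccos\frac{\nu}{4h}. \tag{26}
$$

This is an infinite ladder of plateaus, with edges at the orders $4hz$. The mechanism is that of a resonant accelerator: the electron reverses its direction each time the field does.

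In (25) the $h$th plateau comes from pairs of paths that differ by $h$ round trips. Its edge $z|b_h|$ is continuous in $y$. The jumps of $\kappa$ arise from taking the supremum over all edges, including those with very small weight $r^{2h}$. For weak defects the dominant plateau ends at $z\Delta$.

For $m=0$ and $D<\infty$, the decay beyond the cut-off can be bounded at every finite field. Kapteyn's inequality [12] states that, for $0\le s\le1$,

$$|J_n(ns)|\le M(s)^n,\qquad M(s)=\frac{s\,e^{\sqrt{1-s^2}}}{1+\sqrt{1-s^2}},$$

where $M$ increases from $0$ to $1$. As $|b_h|\le D$, equation (24) gives

$$
|P_n^0|\le\frac{2Br}{(1-r)(1-r^2)}\,M(zD/n)^n,\qquad n\ge zD. \tag{27}
$$

This decays faster than any exponential in $n$.

### C. Three or more defects

For $\ell\ge3$, many pairs of paths may contribute to one coefficient. We show that they cancel only for exceptional parameters. Fix ratios $\hat\alpha_j>0$ and write $\alpha_j=\lambda\hat\alpha_j$, with $|\lambda|<\lambda_0=\pi/(2\max_j\hat\alpha_j)$. Identical defects are included.

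Let $c_w^T(\lambda)$ be the finite sum in (18). The difference $c_w^{T+1}-c_w^T$ is entire in $\lambda$. It is $O(e^{CT})$ on bounded complex sets and $O(e^{-\gamma T})$ on compact segments of $(-\lambda_0,\lambda_0)$.

Apply the two-constants theorem [13] in a disc slit along such a segment. It bounds the difference by $C\exp[-\gamma T\varpi+CT(1-\varpi)]$, where $\varpi$ is the harmonic measure of the slit. Since $\varpi\to1$ near the slit, $c_w^T$ converges uniformly in a complex neighbourhood of the segment. Hence $c_w[P]$ is real analytic on $(-\lambda_0,\lambda_0)$, and its Taylor series at $0$ can be computed term by term.

A path with $2N_p$ reflections has

$$A_p=(-1)^{N_p}a_p\lambda^{2N_p}\,[1+O(\lambda^2)],\qquad a_p>0 .$$

Given $w\in\mathcal W-\mathcal W$, let $N$ be the least value of $N_p+N_{p'}$ among the pairs with $w_p-w_{p'}=w$. The coefficient of $\lambda^{2N}$ in $c_w[P]$ is the finite sum

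$$(-1)^N\sum_{\substack{w_p-w_{p'}=w\\ N_p+N_{p'}=N}}a_pa_{p'}\,e^{i\epsilon(\tau_p-\tau_{p'})}.$$

This is entire in $\epsilon$ and non-zero at $\epsilon=0$, so it has only countably many zeros. For every other $\epsilon$, analyticity implies that $c_w[P]$ vanishes for only countably many $\lambda$.

The set $\mathcal W-\mathcal W$ is countable. Outside countable exceptional sets, all of its coefficients are therefore non-zero simultaneously, and $\nu_c[P]=D$.

### D. The emission spectrum

The dipole moment of the wire changes at the rate $\int_0^LI\,dx$. By (5), its acceleration is

$$
\mathcal A(t)=-P(t)+\rho(0,t)+\sum_j\left[\rho(x_j^+,t)-\rho(x_j^-,t)\right]+4m\,\mathrm{Im}\int_0^L\psi_+^*\psi_-\,dx . \tag{28}
$$

The power radiated into the $n$th harmonic is proportional to $|\mathcal A_n|^2$. By (13), we may insert the path sums (8) into (28) when $z\to\infty$.

The density terms involve pairs of paths that reach the same point in the same direction. Two distinct such paths last left the same defect. Sending both from that defect straight to $L$ preserves the distance between their labels, so this distance is at most $D$.

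In the mass term, a pair of paths contributes a multiple of $\int e^{-2i\epsilon x}E_{\xi(x)}dx$. By (12),

$$\xi(x)=-2i+\zeta_{p'}e^{-ix}-\zeta_pe^{ix}.$$

The mean square of this integral is at most $\iint|J_0(z|\xi(x)-\xi(x')|)|\,dx\,dx'$. This tends to zero unless $\zeta_p=\zeta_{p'}=0$. The mass term can therefore add only the labels $\pm2i$, and only if $i\in\mathcal W$.

These two labels cannot exceed $D$ in modulus. If $D=0$, the only element of $\mathcal W$ is $R_+(L)0\ne i$. If $0<D<\infty$ and $i\in\mathcal W$, then $|\zeta_*|=|\zeta_*-i|=1/|\cos(y/2)|$. This gives $D=2\kappa(y)/|\cos(y/2)|\ge2$, because $\kappa(y)\ge|\cos(y/2)|$ for $y\notin2\pi\mathbb Z$. Hence $\mathcal A$ is admissible and $\nu_c[\mathcal A]\le D$.

Finally, vary $L$ with the defects fixed. This rotates all labels of $P$ by a common angle, without changing their coefficients. The possible labels of the other terms in (28) form a fixed countable set. For all but countably many $L$, no non-zero label of $P$ lies in this set. Then (16) gives $W_{\mathcal A}\ge W_P$.

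### E. Statement of the law

We have proved the following.

**Theorem.** *Consider (2)–(4) with any $m\ge0$, any real $\epsilon$ and any defects with $0<\alpha_j<\pi/2$. Let $D$ be given by (22).*

1. *The strong-field spectra of the transmission probability $P$ and of the dipole acceleration $\mathcal A$ exist and have the form (16). Both cut-offs satisfy $\nu_c\le D$.*
2. *For $\ell\le2$, $\nu_c[P]=D$ without exception.*
3. *For $\ell\ge3$ and $\alpha_j=\lambda\hat\alpha_j$, $\nu_c[P]=D$ for all $\epsilon$ outside a countable set and, for each such $\epsilon$, all but countably many $\lambda\in(0,\lambda_0)$.*
4. *Whenever $\nu_c[P]=D$, also $\nu_c[\mathcal A]=D$ for all but countably many wire lengths $L$.*

Restoring units in the cut-off order $zD$ for $\ell=2$ gives (1). If the first defect sits at the entrance, the law reduces to

$$\hbar\Omega_c=\frac{2eE_0v}{\omega}\,\kappa\!\left(\frac{\omega y}{v}\right)\left|\tan\frac{\omega y}{2v}\right| .$$

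### F. One particle versus Fermi sea

For the massless double defect we can also drop the one-particle description. The path sum is linear in the incoming wave, so it applies to the field operator. A reservoir with chemical potential $\mu$ and temperature $\Theta$ has the correlation function

$$\langle\psi_+^\dagger(0,t+s)\,\psi_+(0,t)\rangle=\frac{\Theta\,e^{i\mu s}}{2i\sinh\pi\Theta s}.$$

Define the outgoing current by point splitting. Pairs of equal paths meet the pole at $s=0$. They yield a constant and terms proportional to $z\,\partial_t\mathrm{Im}(w_ke^{-it})$, which affect only the harmonics $|n|\le1$. Pairs of unequal paths sample the correlation function at $s=2hy$.

For $n\ge2$, the left reservoir therefore contributes exactly (24) with $\epsilon=\mu$ and with the $h$th term multiplied by

$$\frac{\Theta}{2i\sinh(2\pi\Theta hy)} .$$

This is the thermal factor known from the driven-contact problem [9], and it never vanishes.

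The right reservoir adds a similar series that does not depend on $\mu$. Each coefficient $c_w$, $w\neq0$, from the left is a non-constant analytic function of $\mu$, so it can be cancelled only at countably many $\mu$. For all other $\mu$, every plateau of Section IV B is present in the many-particle current.

## V. Conclusions

We have turned the observation of [5], that the distance between two defects tunes the cut-off, into the explicit law (1) for the gauge-invariant model. The derivation uses neither frozen amplitudes nor an expansion in the defect strength, and it allows any separation and any fixed mass.

A single defect produces no plateau. A double defect has a finite cut-off unless the flight time is an odd number of half periods, in which case the spectrum is an infinite ladder. For generic parameters, a longer chain has a finite cut-off exactly when its defects occupy at most two positions modulo $2\pi v/\omega$ and these positions do not differ by $\pi v/\omega$. In all other arrangements the plateaus extend indefinitely, with exponentially decreasing weight.

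For massive fermions the law is asymptotic in the field strength. At moderate fields and energies comparable to the mass, such as those plotted in [5], we have proved only the bound (14). We have also not decided whether the exceptional parameters allowed by parts 3 and 4 of the theorem actually lower the cut-off. Interactions between the electrons, which we have neglected, would be the natural next extension.
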